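# Two stationary Gaussian colored noises cannot localize a free particle unless they are proportional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\dot x+[\kappa+f_1(t)]x=|x|^\alpha f_2(t)$, $\alpha<1$, with jointly stationary Gaussian colored noises. No relation between the noises and no rate of decay of their correlations is imposed. We prove that a free particle ($\kappa=0$) spreads at least over a distance $t^{1/[2(1-\alpha)]}$ whenever the spectrum of $f_1$ is not purely singular and $f_2$ is not a constant multiple of $f_1$. This yields a necessary and sufficient condition for stochastic localization, and the exponent is optimal. When the integral of $f_1$ has bounded dispersion and the correlations are integrable, we find the limiting distribution and the exact asymptotics of all positive fractional moments. In particular, two independent noises that localize the particle separately make it diffuse when they act together.

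*Keywords:* colored noises; Gaussian processes; stochastic localization; anomalous diffusion

## 1. Introduction

Colored noise can produce behavior that white noise cannot. Denisov and Horsthemke [1,2] showed that a free particle driven by one Gaussian noise of zero intensity may spread arbitrarily slowly or stop spreading altogether. They called the latter effect stochastic localization. It is natural to ask whether it survives a second noise.

Vitrenko [3] addressed this question for the equation

$$\dot x+[\kappa+f_1(t)]x=|x|^\alpha f_2(t),\qquad x(0)=x_0>0,\quad \kappa\ge0,\quad\alpha<1. \tag{1}$$

He obtained the probability distribution function (PDF) and the fractional moments, and found both localization and anomalous diffusion. His solution requires the relation $f_2=f\,e^{(\alpha-1)F_1}$, where $F_1(t)=\int_0^tf_1(\tau)d\tau$ and $f$ is Gaussian and independent of $f_1$. The noise $f_2$ is then neither stationary nor Gaussian. The case of independent $f_1$ and $f_2$ was left unsolved.

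Other work on such equations treats cross-correlated white noises [4], colored multiplicative noise combined with white additive noise [5], or the stationary tails of Markov-modulated systems [6]. The discrete analogue of the free particle is well understood for independent coefficients [7,8]. To our knowledge, the localization problem for two stationary colored noises has remained open.

Here we solve it under the following assumptions.

- **(H1)** The pair $(f_1,f_2)$ is Gaussian and stationary, with zero mean and continuous correlation functions $r_1,r_2$. The spectral measures have no atom at zero frequency. This last condition holds if $r_1(u),r_2(u)\to0$.
- **(H2)** The spectral measure of $f_1$ is not purely singular. This holds if $f_1\not\equiv0$ has a spectral density.

The cross-correlation is arbitrary. We call the noises *proportional* if $f_2=c_*f_1$ for a constant $c_*$, possibly zero. Put $\beta=1-\alpha$. Our main result is that for $\kappa=0$ and non-proportional noises

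$$\sup_a\Pr\big(|x(t)-a|\le\varepsilon\, t^{1/(2\beta)}\big)\le\tfrac12+C\varepsilon^\theta\qquad(t\ge1,\ \varepsilon>0) \tag{2}$$

with some $C,\theta>0$. Neither the exponent $1/(2\beta)$ nor the constant $1/2$ can be improved, and (H2) cannot be dropped.

Lower bounds on variances through Wiener chaos expansions are known for additive functionals of stationary Gaussian processes [9,10], and we borrow that idea. Equation (2) needs more. The integrand in the solution of Eq. (1) carries a nonstationary random weight, and a large variance does not exclude localization in probability.

Section 2 proves an inequality for Gaussian exponential integrals. Section 3 applies it to the cases $\kappa>0$ and $\kappa=0$ and derives the limit laws. Section 4 summarizes the results.

## 2. General analysis

### 2.1. Reduction to an exponential integral

As in [3], the point $x=0$ is regarded as regular. That is, $y=x|x|^{-\alpha}$ obeys

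$$\dot y+[\omega+\beta f_1]y=\beta f_2,\qquad \omega=\beta\kappa,\quad y(0)=y_0=x_0^\beta .$$

We write $\sigma_1^2(t)=\langle F_1^2(t)\rangle$, $\xi(s)=-\beta f_1(-s)$ and $X(s)=\int_0^s\xi(s')ds'$. Solving the linear equation and using stationarity, we get for each $t$ the equality in law

$$y(t)\overset{d}{=}y_0e^{-\omega t+X(t)}+\beta\int_0^te^{-\omega s+X(s)}f_2(-s)\,ds. \tag{3}$$

We therefore consider integrals

$$I=\int_0^\infty b(s)e^{X(s)}g(s)\,ds,$$

where $b\ge0$ is deterministic and bounded, has compact support in $[0,\infty)$, and satisfies $\int b>0$. The size of a function $u$ is measured by

$$Q(u)=\Big[\sum_{j\ge0}\Big(\int_j^{j+1}|u(s)|\,ds\Big)^2\Big]^{1/2}.$$

**Theorem 1.** *Let $(\xi,g)$, in place of $(f_1,f_2)$, satisfy (H1) and (H2) and be non-proportional. There are $C,\theta>0$, depending only on the law of $(\xi,g)$, such that for all $b$, all real $z$ and all $\varepsilon>0$*

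$$\Pr\Big(|I-z|\le\varepsilon\big[Q(be^X)+|z|\big]\Big)\le C\varepsilon^\theta. \tag{4}$$

The proof occupies Sections 2.2–2.5. We split off a weak independent part of the noise and show that $I$ depends on it essentially as a nondegenerate polynomial. Throughout, $c$ and $C$ are positive constants that depend only on the law of $(\xi,g)$, and $\hat u(\lambda)=\int e^{i\lambda s}u(s)ds$.

Besides standard facts on Wick products and Gaussian shifts [11], we use the Carbery–Wright inequality [12]. For a real nonzero polynomial $\Pi$ of degree at most $d$ in Gaussian variables,

$$\Pr\big(|\Pi|\le\varepsilon\langle\Pi^2\rangle^{1/2}\big)\le C_0\,d\,\varepsilon^{1/d}. \tag{5}$$

The constant $C_0$ is absolute. Hence, by mean-square approximation, (5) holds for any sum of Wiener chaoses of order at most $d$.

### 2.2. A positive definite form

Let $\mu$ be the spectral measure of $\xi$. Projecting $g$ onto the Gaussian space of $\xi$, we write $g$ as the sum of two stationary processes. The first is $\xi$ passed through a filter with transfer function $\phi\in L^2(\mu)$, where $\phi(-\lambda)=\overline{\phi(\lambda)}$. The second is independent of $\xi$ and has spectral measure $\mu_\perp$.

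By (H2), there is a bounded symmetric set $A$ of positive Lebesgue measure, separated from zero, on which $\phi$ is bounded and $\mu$ dominates a positive multiple of Lebesgue measure.

Choose $L\ge1$ so large that $B=\{1/L\le|\lambda|\le L\}$ contains $A$ and

$$\mu_\perp(B)>0\quad\text{or}\quad\phi\text{ is not }\mu\text{-a.e. constant on }B. \tag{6}$$

Such an $L$ exists. Otherwise, since there are no atoms at zero, $\mu_\perp$ would vanish and $\phi$ would be a constant. By symmetry this constant would be real, and $g$ would be proportional to $\xi$.

Put

$$\psi(\lambda)=i\lambda\phi(\lambda),\qquad\nu_B=\lambda^{-2}\mu|_B,\qquad\nu_A=c\,1_A\,d\lambda,$$

with $c$ so small that $\nu_A\le\nu_B$.

Let $\lambda_1,\lambda_2,\dots$ be independent and uniform on $A$, and let $p_m$ be the density of $\lambda_1+\dots+\lambda_m$. For $m\ge2$ this density is continuous, and $p_2(0)>0$. We can therefore fix an even $m$ such that $p_m>0$ on $[-3L,3L]$. On this interval the conditional mean

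$$\Psi(\lambda)=\Big\langle\sum_{j=1}^m\psi(\lambda_j)\,\Big|\sum_{j=1}^m\lambda_j=\lambda\Big\rangle=\frac{m\,[(\psi p_1)*p_{m-1}](\lambda)}{p_m(\lambda)} \tag{7}$$

is continuous. For $|\lambda|\le L$ define a Hermitian form on $\mathbb C^2$ by

$$\begin{aligned}E_\lambda(a,a')={}&\iint_{[-L,L]^2}\big|a+a'[\Psi(l)+\Psi(l')+\Psi(\lambda-l-l')]\big|^2dl\,dl'\\&+\int\big|a+a'[\psi(l)+\Psi(\lambda-l)]\big|^2\nu_B(dl)+|a'|^2\mu_\perp(B).\end{aligned}$$

**Lemma 1.** *There is $\eta\in(0,1]$ such that $E_\lambda(a,a')\ge c(|a|^2+|a'|^2)$ for $|\lambda|\le\eta$.*

*Proof.* The coefficients of $E_\lambda$ are continuous in $\lambda$, so it suffices to show that $E_0$ is positive definite. A nonzero null vector must have $a'\ne0$, so suppose that $E_0(a,1)=0$. Then $\mu_\perp(B)=0$.

The first integral shows that $\Phi=\Psi+a/3$ satisfies

$$\Phi(l)+\Phi(l')+\Phi(-l-l')=0\qquad(|l|,|l'|\le L).$$

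Thus $\Phi(0)=0$, $\Phi$ is odd, and $\Phi$ solves Cauchy's functional equation on $[-L,L]$. By continuity, $\Psi(l)=\gamma_0l-a/3$ there, for some complex $\gamma_0$.

The second integral now gives $\psi(l)=\gamma_0l-2a/3$ for $\nu_B$-almost all $l$, and hence almost everywhere on $A$. Substitution into (7) gives $\Psi(l)=\gamma_0l-2ma/3$. Comparing the two expressions for $\Psi$, we find $a=0$. So $\phi=\gamma_0/i$ on $B$, which contradicts (6). ∎

### 2.3. Splitting of the noise

Let $0<\delta\le1/2$ and $\nu=\nu_A+\nu_B$. Introduce three independent stationary Gaussian pairs.

- In the pair $(G_A,\gamma_A)$, the process $G_A$ has spectral measure $\nu_A$, and $\gamma_A$ is $G_A$ filtered by $\psi$.
- In the pair $(G_B,\gamma_B)$, the process $G_B$ has spectral measure $\nu_B$. The process $\gamma_B$ is $G_B$ filtered by $\psi$, plus an independent process with spectral measure $\mu_\perp|_B$.
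- In the pair $(\xi_0,g_0)$, the process $\xi_0$ has spectral measure $\mu-\delta^2\lambda^2\nu\ge0$. The process $g_0$ is $\xi_0$ filtered by $\phi$, plus an independent process with spectral measure $\mu_\perp-\delta^2\mu_\perp|_B$.

Set $G=G_A+G_B$ and $\gamma=\gamma_A+\gamma_B$. Comparison of spectra shows that we may take

$$(\xi,g)=(\xi_0+\delta\dot G,\ g_0+\delta\gamma).$$

We use the notation

$$X_0(s)=\int_0^s\xi_0,\qquad w=be^{X_0},\qquad v=\langle G^2(0)\rangle,\qquad\rho=\langle G(0)\gamma(0)\rangle,\qquad u=w\,(g_0+\delta^2\rho).$$

Let $U$ be the signed measure $u(s)ds$ plus a point mass $-z$ at $s=0$, so that $\hat U=\hat u-z$. Expansion in Wick products gives

$$J:=e^{\delta G(0)}(I-z)=e^{\delta^2v/2}\sum_{n\ge0}\delta^nJ_n, \tag{8}$$

$$J_n=\frac1{n!}\Big[\int{:}G^n{:}\,dU+n\int{:}\gamma G^{n-1}{:}\,w\,ds\Big].$$

For fixed $(\xi_0,g_0)$ this is a chaos expansion, and it converges in mean square.

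Next we introduce the kernel $K(s)=[\sin(\eta s/4)/(\eta s/4)]^4$ and the norms

$$\|U\|^2=\iint K(s-s')\,U(ds)U(ds'),\qquad N^2=\|U\|^2+\|w\|^2 .$$

The Fourier transform of $K$ is bounded, nonnegative and supported in $[-\eta,\eta]$. Hence

$$N^2\le C\int_{-\eta}^\eta\big(|\hat U|^2+|\hat w|^2\big)d\lambda. \tag{9}$$

For any integrable $f$ on $[0,\infty)$, Young's inequality for sequences gives

$$\iint\frac{|f(s)f(s')|}{1+(s-s')^2}\,ds\,ds'\le CQ(f)^2. \tag{10}$$

We need two consequences of (10). First, since $K\ge0$ everywhere and $K\ge c$ on $[-1,1]$,

$$cQ(f)\le\big\||f|\big\|\le CQ(f). \tag{11}$$

Second, take a rapidly decreasing kernel whose Fourier transform is nonnegative and is at least one on $[-L,L]$. Applying (10) to $e^{i\lambda's}f(s)$ gives the classical majorant bound

$$\sup_{\lambda'}\int_{-L}^L|\hat f(\lambda+\lambda')|^2d\lambda\le CQ(f)^2. \tag{12}$$

### 2.4. Control of sign changes

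The quantity $N$ involves only low frequencies, while $U$ changes sign. The next lemma shows that $N$ nevertheless controls the full size of $U$.

**Lemma 2.** *There is a random variable $\Lambda\ge1$, determined by $(\xi_0,g_0)$, such that $\langle\Lambda\rangle\le C$ and*

$$z^2+Q(u)^2+Q(w)^2\le C\Lambda N^2. \tag{13}$$

*Proof.* Define

$$\pi_{ss'}=\frac{w(s)w(s')}{Q(w)^2},\qquad Y_{ss'}=g_0(s)-g_0(s'),$$

$$\Gamma_1=\iint K(s-s')\,\pi_{ss'}Y_{ss'}^2\,ds\,ds',\qquad\Gamma_2=\frac{\int K|u|\,ds}{Q(w)}.$$

Real numbers satisfy $aa'\ge|aa'|-\frac12(a-a')^2$. Since $K\ge0$ and $K(0)=1$, it follows that

$$\|U\|^2\ge\big\||u|\big\|^2-\tfrac12\Gamma_1Q(w)^2-2|z|\Gamma_2Q(w)+z^2 .$$

We use $2|z|\Gamma_2Q(w)\le z^2/2+2\Gamma_2^2Q(w)^2$ and (11). This gives (13) with $\Lambda=1+\Gamma_1+\Gamma_2^2$. It remains to bound $\langle\Gamma_1\rangle$ and $\langle\Gamma_2^2\rangle$.

The function $\chi(s)=\langle g_0(s)\xi_0(0)\rangle$ is bounded by $C$. Therefore

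$$h(\tau):=\langle Y_{ss'}X_0(\tau)\rangle=\int_{s'}^s\chi-\int_{s'-\tau}^{s-\tau}\chi$$

satisfies $|h(\tau)|\le C|s-s'|$ for all $\tau$, however slowly the correlations decay.

Take $\vartheta=\pm1/(1+|s-s'|)$. Weighting the Gaussian law by $e^{\vartheta Y_{ss'}}/\langle e^{\vartheta Y_{ss'}}\rangle$ shifts $X_0$ by $\vartheta h$, which is bounded by $C$. The shift changes $\pi_{ss'}$ by at most a constant factor. Also $\langle e^{\vartheta Y_{ss'}}\rangle\le C$. Thus $\langle e^{\vartheta Y_{ss'}}\pi_{ss'}\rangle\le C\langle\pi_{ss'}\rangle$.

Since $\vartheta^2Y^2\le e^{\vartheta Y}+e^{-\vartheta Y}$, we obtain

$$\langle Y_{ss'}^2\pi_{ss'}\rangle\le C(1+|s-s'|)^2\langle\pi_{ss'}\rangle .$$

Now $K(s)(1+|s|)^2\le C/(1+s^2)$, so (10) yields $\langle\Gamma_1\rangle\le C$.

For every $j$ with $b_j=\int_j^{j+1}b>0$, put $\bar X_j=b_j^{-1}\int_j^{j+1}bX_0$. Jensen's inequality gives $Q(w)\ge b_je^{\bar X_j}$, whence

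$$\Gamma_2\le\sum_j\Big(\max_{[j,j+1]}K\Big)\int_j^{j+1}\frac{b(s)}{b_j}\,e^{X_0(s)-\bar X_j}\,|g_0(s)+\delta^2\rho|\,ds .$$

The Gaussian variables $X_0(s)-\bar X_j$ and $g_0(s)$ have uniformly bounded dispersions, and the maxima of $K$ are summable. Minkowski's inequality gives $\langle\Gamma_2^2\rangle\le C$. ∎

### 2.5. Proof of Theorem 1

Let $J'$ and $J_n'$ be obtained from $J$ and $J_n$ by replacing $(G_A,\gamma_A)$ with an independent copy. The subscript $0$ on an average or a probability denotes conditioning on $(\xi_0,g_0)$.

Wick's formula gives $\langle(J_n-J_n')^2\rangle_0=2V_n$, where

$$\begin{aligned}V_n={}&\frac1{n!}\int\Big|\hat U(\Sigma_n)+\hat w(\Sigma_n)\sum_{j=1}^n\psi(\lambda_j)\Big|^2d\big(\nu^{\otimes n}-\nu_B^{\otimes n}\big)\\&+\frac1{(n-1)!}\int_B\mu_\perp(d\lambda)\int|\hat w(\lambda+\Sigma_{n-1})|^2\,d\big(\nu^{\otimes(n-1)}-\nu_B^{\otimes(n-1)}\big).\end{aligned}$$

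Here $n\ge1$ and $\Sigma_n=\lambda_1+\dots+\lambda_n$, and the second line vanishes for $n=1$. The subtracted measures come from $\langle J_nJ_n'\rangle_0$.

*Upper bound.* After $\nu=\nu_A+\nu_B$ is expanded, every remaining product of measures contains a factor $\nu_A$. We integrate over that variable first, using (12) and the boundedness of $\psi$ on $A$. For the other variables we use $|\sum\psi(\lambda_j)|^2\le n\sum|\psi(\lambda_j)|^2$ and $\psi\in L^2(\nu)$. Together with Lemma 2 this gives

$$V_n\le\frac{C^n}{n!}\big[z^2+Q(u)^2+Q(w)^2\big]\le\frac{C^{n+1}}{n!}\Lambda N^2. \tag{14}$$

*Lower bound.* In $V_{3m}$ keep only the term with $\nu_A^{\otimes3m}$. In $V_{m+1}$ keep only $\nu_B\otimes\nu_A^{\otimes m}$ in the first line and $\nu_A^{\otimes m}$ in the second.

Group the $A$-variables into blocks of $m$ and condition on the sum of each block. By Jensen's inequality, replacing each block sum of $\psi$ with its conditional mean $\Psi$ can only decrease the integrals. Since $p_m\ge c$ on $[-3L,3L]$, Lemma 1 and (9) give

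$$V_{m+1}+V_{3m}\ge c\int_{-\eta}^\eta E_\lambda\big(\hat U(\lambda),\hat w(\lambda)\big)d\lambda\ge cN^2. \tag{15}$$

*Small values of $J$.* Put $d=3m$. By (8), $J-J'=e^{\delta^2v/2}(\Pi+\Pi')$, where $\Pi$ collects the orders $n\le d$ and $\Pi'$ collects the rest. Different orders are orthogonal, so (14) and (15) imply

$$\langle\Pi^2\rangle_0\ge c\,\delta^{2d}N^2,\qquad\langle\Pi'^2\rangle_0\le C\delta^{2d+2}\Lambda N^2 .$$

Let $\ell=\delta^{d+1/2}N$. By (5) and Chebyshev's inequality,

$$\Pr{}_0(|J-J'|\le2\ell)\le\Pr{}_0(|\Pi|\le3\ell)+\Pr{}_0(|\Pi'|>\ell)\le C\delta^{1/(2d)}+C\delta\Lambda .$$

Given $(\xi_0,g_0)$ and $(G_B,\gamma_B)$, the variables $J$ and $J'$ are independent and identically distributed. Averaging and using Jensen's inequality, we find

$$\Pr(|J|\le\ell)^2\le\Pr(|J-J'|\le2\ell)\le C\delta^{1/(2d)}. \tag{16}$$

*Return to $I$.* The variable

$$W=e^{\delta G(0)}\big[Q(be^X)+|z|\big]=Q(we^{\delta G})+|z|e^{\delta G(0)}$$

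satisfies $\langle W^2\rangle_0\le C[Q(w)^2+z^2]\le C\Lambda N^2$. Hence $\Pr(W>\delta^{-1/2}N)\le C\delta$.

For $\varepsilon=\delta^{d+1}$, the event in (4) is $\{|J|\le\delta^{d+1}W\}$. It is contained in $\{|J|\le\ell\}\cup\{W>\delta^{-1/2}N\}$, so by (16) its probability is at most $C\delta^{1/(4d)}$. This proves (4) for $\varepsilon\le2^{-d-1}$ with $\theta=1/[4d(d+1)]$. Larger $\varepsilon$ are covered by increasing $C$. ∎

### 2.6. Consequence for the particle position

**Corollary.** *In the setting of Theorem 1, let $T\ge1$ and $b\ge e^{-1}$ on $[0,T]$. Fix a real $y_*$ and define $x_*$ by $x_*|x_*|^{-\alpha}=y_*+I$. Then*

$$\sup_a\Pr\big(|x_*-a|\le\varepsilon T^{1/(2\beta)}\big)\le\tfrac12+C\varepsilon^\theta, \tag{17}$$

*with new constants $C,\theta>0$ that depend only on $\alpha$, $y_*$ and the law of $(\xi,g)$. If $\sigma_1$ is bounded, the term $1/2$ can be omitted.*

*Proof.* We may assume $\varepsilon\le1$. The map $x\mapsto x|x|^{-\alpha}$ is homogeneous of degree $\beta$ and is Hölder continuous on $[-2,2]$ with exponent $\min(1,\beta)$. Rescale $x_*$ and $a$ by $(\sqrt T+|a|^\beta)^{1/\beta}$. The event in (17) then implies

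$$|I-z|\le\varepsilon_1(\sqrt T+|z|),\qquad z=a|a|^{-\alpha}-y_*,\quad\varepsilon_1=C\varepsilon^{\min(1,\beta)}.$$

The Cauchy–Schwarz and Jensen inequalities give

$$Q(be^X)\ge\frac{c}{\sqrt T}\int_0^Te^{X(s)}ds\ge c\sqrt T\,e^{\bar X},\qquad\bar X=\frac1T\int_0^TX(s)\,ds. \tag{18}$$

The variable $\bar X$ is symmetric, so $\Pr(\bar X<0)\le1/2$. On the event $\bar X\ge0$ we apply (4), and (17) follows.

If $\sigma_1$ is bounded, so is the dispersion of $\bar X$. Then $\Pr(e^{\bar X}<\sqrt{\varepsilon_1})\le C\sqrt{\varepsilon_1}$. On the complementary event we apply (4) with $C\sqrt{\varepsilon_1}$ in place of $\varepsilon$. ∎

## 3. Asymptotic behavior

We assume (H1) and (H2) throughout this section.

### 3.1. $\kappa>0$

By the ergodic theorem and (H1), almost surely $X(s)/s\to0$ and $\int_0^s|f_2(-s')|ds'=O(s)$. The right-hand side of (3) therefore converges almost surely, as in Brandt's discrete argument [13]. Thus $x(t)$ converges in law to $x_\infty$, where

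$$x_\infty|x_\infty|^{-\alpha}=\beta\int_0^\infty e^{-\omega s+X(s)}f_2(-s)\,ds .$$

A stationary law exists even if $\sigma_1(\infty)=\infty$, which is not so in the model of [3].

Let the noises be non-proportional and $\omega\le1$. Apply the Corollary with $g(s)=\beta f_2(-s)$, $b=e^{-\omega s}1_{[0,t]}$, $T=1/\omega$ and $y_*=0$, and let $t\to\infty$. We obtain

$$\sup_a\Pr\big(|x_\infty-a|\le\varepsilon\,\omega^{-1/(2\beta)}\big)\le\tfrac12+C\varepsilon^\theta ,$$

with constants independent of $\kappa$. The width of the stationary law thus diverges at least as $\kappa^{-1/(2\beta)}$ when the restoring force is removed.

### 3.2. $\kappa=0$

We say that the particle is localized if the laws of $x(t)$, $t\ge0$, form a tight family. This is the weakest of the usual notions. It follows from convergence to a stationary PDF, and also from boundedness of any one positive moment.

**Theorem 2.** *Let $\kappa=0$.*

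*(a) If the noises are non-proportional, then (2) holds, and the term $1/2$ can be omitted when $\sigma_1$ is bounded. For all $r>0$ and $t\ge1$,*

$$\langle|x(t)|^r\rangle\ge c_r\,t^{r/(2\beta)},\qquad\sigma_x^2(t):=\langle x^2(t)\rangle-\langle x(t)\rangle^2\ge c\,t^{1/\beta}, \tag{19}$$

*with positive constants $c_r$ and $c$.*

*(b) The particle is localized if and only if $f_2=c_*f_1$ for some constant $c_*$, and either $\sigma_1$ is bounded or $c_*=y_0$.*

*Proof.* Since $e^{X(t)}=1+\int_0^t\xi e^Xds$, Eq. (3) becomes

$$y(t)\overset d=y_0+\int_0^te^{X(s)}g(s)\,ds,\qquad g(s)=\beta\,[f_2(-s)-y_0f_1(-s)]. \tag{20}$$

If the noises are non-proportional, so are $\xi$ and $g$. The Corollary with $b=1_{[0,t]}$, $T=t$ and $y_*=y_0$ gives (2). Choosing $C\varepsilon^\theta\le1/4$, and taking $a=0$ or $a=\langle x(t)\rangle$, gives (19). Inequality (2) also excludes tightness.

If $f_2=c_*f_1$, then $y(t)=c_*+(y_0-c_*)e^{-\beta F_1(t)}$. These variables are tight exactly when $c_*=y_0$ or $\sigma_1$ is bounded. ∎

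Thus the localization found in [3] depends on the special relation used there. For stationary Gaussian noises, an arbitrarily weak $f_1$ destroys the localization produced by a non-proportional $f_2$. It also destroys any spreading slower than (19).

**Exact asymptotics for bounded $\sigma_1$.** Suppose that $\beta F_1(t)=Z(t)-Z(0)$, where $(Z,f_2)$ is a stationary Gaussian pair with zero mean. Put

$$R(u)=\langle Z(u)Z(0)\rangle,\qquad k(u)=\langle Z(u)f_2(0)\rangle,\qquad R_0=R(0).$$

Assume that $R$, $k$ and $r_2$ are absolutely integrable, so that $R_0=\beta^2\sigma_1^2(\infty)/2$. Below, $\mathcal N_1$ and $\mathcal N_2$ are independent standard normal variables, $r>0$, and $p=r/\beta$.

**Theorem 3.** *Let $\kappa=0$, and let the noises be non-proportional and as just described.*

*(a) If $k(0)\ne0$, then $y(t)/t$ converges in law to $\beta k(0)\exp(R_0/2+\sqrt{R_0}\,\mathcal N_1)$, and*

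$$\langle|x(t)|^r\rangle\sim|\beta k(0)\,t|^p\,e^{(p+p^2)R_0/2}.$$

*(b) If $k(0)=0$, in particular if the noises are independent, then*

$$D=\beta^2e^{R_0}\int_0^\infty e^{R(u)}\big[r_2(u)+k(u)k(-u)\big]du \tag{21}$$

*is strictly positive. The variable $y(t)/\sqrt t$ converges in law to $\sqrt{2D}\,\mathcal N_2\,e^{\sqrt{R_0}\,\mathcal N_1}$, and*

$$\langle|x(t)|^r\rangle\sim\frac{\Gamma\big((p+1)/2\big)}{\sqrt\pi}\,e^{p^2R_0/2}\,(4Dt)^{p/2}. \tag{22}$$

*Proof.* The solution is

$$y(t)=e^{-Z(t)}\big[y_0e^{Z(0)}+S_t\big],\qquad S_t=\beta\int_0^te^{Z(s)}f_2(s)\,ds,$$

and $\langle S_t\rangle=\beta k(0)e^{R_0/2}t$. The integrand has the expansion

$$e^Zf_2=e^{R_0/2}\sum_{n\ge0}\frac{k(0)\,{:}Z^n{:}+{:}f_2Z^n{:}}{n!}.$$

The correlations are bounded and integrable, so the $n$th chaos component of $S_t$, $n\ge1$, has dispersion at most $tC^n/n!$. On the $n$th chaos, the $L^q$ norm is at most $(q-1)^{n/2}$ times the $L^2$ norm for $q\ge2$ [11]. Summing over $n$, we obtain

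$$\big\langle|S_t-\langle S_t\rangle|^q\big\rangle^{1/q}\le C_q\sqrt t\qquad(q\ge2). \tag{23}$$

This proves (a). By Hölder's inequality, it also shows that convergence in law in (b) implies convergence of all positive moments.

Now let $k(0)=0$. The correlation function of $e^Zf_2$ equals $e^{R_0+R(u)}[r_2(u)+k(u)k(-u)]$. We use the vector Breuer–Major theorem [14, Theorem 3.2]. It concerns a mean-square continuous stationary Gaussian vector process with a nondegenerate one-time covariance matrix and integrable correlations. For a centered square-integrable function of this process, it states that $t^{-1/2}$ times the time integral is asymptotically normal, with dispersion equal to the integral of the function's correlation over the real line. Hence $S_t/\sqrt t$ converges in law to $\sqrt{2D}\,\mathcal N_2$.

To find the joint limit with $Z(t)$, weight the Gaussian law by $e^{\vartheta Z(t)-\vartheta^2R_0/2}$ with $\vartheta$ real. This shifts $Z(s)$ by $\vartheta R(t-s)$ and $f_2(s)$ by $\vartheta k(t-s)$. Both shifts are bounded and integrable, so the mean absolute change of $S_t$ is bounded in $t$. Therefore

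$$\big\langle e^{\vartheta Z(t)+iqS_t/\sqrt t}\big\rangle\to e^{\vartheta^2R_0/2-Dq^2}$$

for all real $\vartheta$ and $q$. Thus $Z(t)$ and $S_t/\sqrt t$ are asymptotically independent, which gives the limit law and the moments.

Finally, if $D$ were zero, $y(t)/\sqrt t$ would tend to zero in probability. This contradicts (2). ∎

In case (b), the scaled position $\zeta=x(t)/t^{1/(2\beta)}$ has the limiting PDF

$$P(\zeta)=\frac{\beta}{2\pi\sqrt{2DR_0}\,|\zeta|^\alpha}\int_0^\infty du\,\exp\Big[-\frac{\ln^2u}{2R_0}-\frac{u^2|\zeta|^{2\beta}}{4D}\Big].$$

This is the ratio of a power-normal to a lognormal variable, the form found in [3]. Here it arises as a scaling limit, with a different diffusion coefficient and half the logarithmic dispersion.

The limit is symmetric, so $\sigma_x^2(t)\sim\langle x^2(t)\rangle\propto t^{1/(1-\alpha)}$. We have subdiffusion for $\alpha<0$, normal diffusion for $\alpha=0$, and superdiffusion for $0<\alpha<1$, even if both noises have zero intensity.

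As an example, let $\beta f_1$ and $\beta f_2$ be the derivatives of independent stationary processes with correlation functions $a_1e^{-u^2/2\tau^2}$ and $a_2e^{-u^2/2\tau^2}$. Either noise alone localizes the particle. When both act, integration by parts in (21) gives

$$D=\sqrt{\frac\pi2}\,\frac{a_1a_2e^{a_1}}{\tau}\sum_{n=0}^\infty\frac{a_1^n}{n!\,(n+2)^{3/2}}>0 .$$

**Growing $\sigma_1$.** Theorem 1 also determines the spreading when $\sigma_1$ grows as a power. For independent discrete coefficients, the Brownian version of the following limit is in [8].

**Theorem 4.** *Let $\kappa=0$, let the noises be non-proportional, and let $\sigma_1(t)$ vary regularly at infinity with index $H\in(0,1)$. Then $\ln|x(t)|/\sigma_1(t)$ converges in law to $\max_{0\le s\le1}B_H(s)$, where $B_H$ is standard fractional Brownian motion.*

*Proof.* The Gaussian processes $X(ts)/[\beta\sigma_1(t)]$, $0\le s\le1$, have stationary increments, and their covariances converge to that of $B_H$. Potter's bound for regularly varying functions, together with $\sigma_1(u)\le Cu$, gives $\sigma_1(ts)/\sigma_1(t)\le Cs^{H/2}$ for large $t$. The processes therefore converge in $C[0,1]$.

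Identify $y(t)$ with the right-hand side of (20). Apply (4) with $z=-y_0$ and $\varepsilon=1/t$, and use (18). With probability tending to one,

$$c\,t^{-3/2}\int_0^te^{X(s)}ds\le|y(t)|\le(y_0+t^2)\,e^{\max_{[0,t]}X}.$$

The upper bound here follows from $\int_0^t|g|\le t^2$, which holds with probability tending to one.

Take logarithms and divide by $\beta\sigma_1(t)$, noting that $\ln t=o(\sigma_1(t))$. By Skorokhod's representation and Laplace's principle, both outer expressions converge jointly to $\max B_H$. It remains to use $\ln|y|=\beta\ln|x|$. ∎

**Sharpness of Theorem 2.** The exponents in (2) and (19) are attained in Theorem 3(b).

Assumption (H2) cannot be dropped. Let $f_1$ and $f_2$ be independent Gaussian random harmonics with frequencies $1$ and $\lambda\notin\mathbb Z$. Then $F_1$ is $2\pi$-periodic. Summing a geometric series over periods shows that $\int_0^te^{\beta F_1(s)+i\lambda s}ds$ is bounded in $t$. Hence almost every trajectory $y(t)$ is bounded.

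The constant $1/2$ in (2) cannot be lowered. Take $f_2\not\equiv0$ independent of $f_1$. Let $f_1$ be a sum of independent terms, the $j$th having dispersion $4^{-j}$ and a flat spectrum on $[-\lambda_j,\lambda_j]$.

First freeze all terms of index at least $j$ at their initial values. Their sum is positive with probability $1/2$. On that event it acts as a restoring force, and (3) converges as in Section 3.1. So there is $t_j\ge j$, depending only on $\lambda_1,\dots,\lambda_{j-1}$, such that in the frozen model

$$\Pr\big(|y(t_j)|<t_j^{1/4}\big)>\tfrac12-\tfrac1j .$$

The same inequality holds in the true model if all $\lambda_i$ with $i\ge j$ are small enough. Choosing the $\lambda_j$ inductively, we get noises that satisfy (H1) and (H2) and for which the upper limit in $t$ of the left-hand side of (2) is at least $1/2$ for every $\varepsilon>0$.

## 4. Conclusions

We have determined when Eq. (1) with jointly stationary Gaussian colored noises localizes a free particle, assuming only (H1) and (H2). Localization requires the noises to be proportional, so that there is effectively one noise. In every other case the particle spreads at least as $t^{1/[2(1-\alpha)]}$, and this bound is optimal.

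For bounded $\sigma_1$ and integrable correlations we have found the limit laws and the asymptotics of all positive fractional moments. For power-law growth of $\sigma_1$ we have found the limit law of $\ln|x(t)|$. These are long-time results, and we do not obtain a closed expression for the PDF at finite times.
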